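\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\e}{\varepsilon}
\newcommand{\Sw}{\mathcal S}
\newcommand{\ch}{\operatorname{ch}}
\title{Inverse Scattering Method for the super-KdV equation\\
over an arbitrary Grassmann algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The direct and inverse scattering problems for the $osp(1|2)$ super-KdV
equation are solved for all Schwartz potentials over a Grassmann algebra with
any finite number of generators. The scattering data are characterized
completely, and both potentials are recovered from one scalar integral
equation. This gives the solution of the Cauchy problem and its long-time
asymptotics in the soliton region.
\end{abstract}

\section*{Introduction}

The subject of this paper is Kupershmidt's super-KdV equation \cite{Ku}
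\begin{equation}\label{skdv}
u_t=-u_{xxx}+6uu_x-12\e\e_{xx},\qquad
\e_t=-4\e_{xxx}+6u\e_x+3u_x\e .
\end{equation}
Here $u$ and $\e$ are Schwartz functions of $x$ with values in the even and
the odd part of the real Grassmann algebra $\Lambda=\Lambda(n)$. The numerical
part (body) of $z\in\Lambda$ is denoted by $z^\circ$. Other conventions are
collected in the Appendix.

Kulish and Zeitlin \cite{KZ} set up the scattering problem for (\ref{skdv}) and
derived the equations of the inverse problem for $n=1$. In that case
$\e\e_{xx}=0$, so the odd field does not act on the even one. They left the
general case open, because the behaviour of the middle column of the Jost
matrix was unknown. Darboux and B\"acklund transformations, which produce
particular solutions, were found later \cite{XL,XWL}. I know of no solution of
the inverse problem for $n\ge2$.

Three new effects appear when $n\ge2$. The Lax operator is nonlocal, its
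eigenvalues have nilpotent parts, and the reflection coefficients can have
poles at $k=0$. The last effect occurs already for nilpotent perturbations of
the zero potential, so we make no genericity assumption.

In the first part we construct the transformation operator and find the missing
analytic solution in closed form. In the second part we obtain, for every $n$:
\begin{enumerate}
\item a uniquely solvable scalar equation of Marchenko type, with an explicit
kernel, which recovers both $u$ and $\e$ (Theorem \ref{T1});
\item necessary and sufficient conditions on the scattering data
(Theorem \ref{T2});
\item the solution of the Cauchy problem (Theorem \ref{T3});
\item the splitting of an arbitrary solution into solitons in the region
$x\ge Vt$, $V>0$ (Theorem \ref{T4}).
\end{enumerate}
The dispersive region is not studied here.

Several ideas come from the usual theory. The general scheme is that of Faddeev
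and Marchenko \cite{Fa,Ma,DT}. The use of a Wronskian, in place of the
reflection coefficient, as a free coordinate is due to Kappeler and Trubowitz
\cite{KT}. For inversion of the linearized scattering map by squared
eigenfunctions see \cite{KT,Sa}. Building an extra solution bilinearly from two
Jost solutions is familiar from third-order problems \cite{Ka}. Kernels which
do not depend on $x+y$ alone occur in the dressing method \cite{ZS}. For KdV
itself, the determinant formula is Dyson's \cite{Dy}, and the emergence of
solitons is treated in \cite{ES}.

\section{Linear problem for the super-KdV equation}

For the usual KdV equation the inverse problem rests on a Volterra operator
which intertwines $-\partial^2+u$ with $-\partial^2$. In this part we construct
such an operator for the Lax operator $-\partial^2+u-\e\partial^{-1}\e$ of
\cite{Ku,KZ}, and use it to describe the Jost solutions.

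\subsection{Lax operators and the transformation operator}

We write the eigenvalue problem as a local system for a pair
$\Psi=(\psi,\chi)$:
\begin{equation}\label{sys}
-\psi''+u\psi-\e\chi=k^2\psi,\qquad \chi'=\e\psi .
\end{equation}
The conditions $\chi(\pm\infty)=0$ give two operators,
$$
L_+\phi=-\phi''+u\phi+\e\int_x^\infty\e\phi\,dy,\qquad
L_-\phi=-\phi''+u\phi-\e\int_{-\infty}^x\e\phi\,dy .
$$
Since $\e(x)\e(y)=-\e(y)\e(x)$, they are transposes of each other:
\begin{equation}\label{transp}
\int\phi_1\,L_+\phi_2\,dx=\int(L_-\phi_1)\,\phi_2\,dx
\end{equation}
if one function is Schwartz and the other is tempered. The reflection
$u(x)\to u(-x)$, $\e(x)\to i\e(-x)$ exchanges $L_+$ and $L_-$. Hence every
construction at $+\infty$ has a mirror image at $-\infty$.

Let $B=-4\partial^3+6u\partial+3u_x$ and $I=\int_x^\infty\e\phi\,dy$. Using
$\e^2=(\e')^2=0$, we find
\begin{align*}
B(\e I)&=(B\e)I-8\e\e''\phi-4\e\e'\phi',\\
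\e\int_x^\infty\e B\phi\,dy&=-\e\int_x^\infty(B\e)\phi\,dy
+4\e\e''\phi-4\e\e'\phi' .
\end{align*}
Also $[B,-\partial^2+u]=6uu_x-u_{xxx}$. The same computation holds with
$-\infty$ in place of $\infty$. Thus (\ref{skdv}) implies
\begin{equation}\label{lax}
\partial_tL_\pm=[B,L_\pm].
\end{equation}

We look for an operator
$$
(W\phi)(x)=\phi(x)+\int_x^\infty K(x,y)\phi(y)\,dy
$$
with an even kernel, such that $L_+W=-W\partial^2$. Integration by parts
reduces this to the Goursat problem
\begin{gather}
K(x,x)=\frac12\int_x^\infty u\,dy,\qquad K_{xx}-K_{yy}=H,\label{goursat}\\
H(x,y)=u(x)K(x,y)+\e(x)\Big(\e(y)+\int_x^y\e(z)K(z,y)\,dz\Big).\nonumber
\end{gather}
Its integral form is
$$
K(x,y)=\frac12\int_{(x+y)/2}^\infty u\,dz
+\int_{(x+y)/2}^\infty dz\int_0^{(y-x)/2}H(z-z',z+z')\,dz' .
$$
Expand $K$ in the monomials of $\Lambda$. Each coefficient satisfies the
classical Volterra equation for the real potential $u^\circ$
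\cite[\S3.1]{Ma}, with a free term built from $u$, $\e$ and coefficients of
lower degree. The $m$-th successive approximation gains the factor
$\big(\int_x^\infty(z-x)|u^\circ|\,dz\big)^m/m!$. Derivatives along the
diagonal satisfy equations of the same type, and transversal derivatives are
given by the equation itself. By induction on the degree, there is a unique
solution $K$ in the class $\mathcal K$ of rapidly decreasing kernels (see
Appendix).

The Neumann series shows that $W^{-1}-1$ also has a kernel in $\mathcal K$.
Both $W$ and $W^{-1}$ preserve $\Sw_+$ and the class of functions tempered at
$+\infty$. We put
$$
\omega=W^{-1}\e\in\Sw_+ .
$$
If $(\psi,\chi)$ solves (\ref{sys}) and $\psi$ is tempered at $+\infty$, then
$L_+\psi=k^2\psi+\e\chi(+\infty)$. Therefore
\begin{equation}\label{free}
(-\partial^2-k^2)\,W^{-1}\psi=\omega\,\chi(+\infty).
\end{equation}

\subsection{Jost solutions. The third analytic solution}

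For $\operatorname{Im}k\ge0$ let $f_+=We^{ikx}$, and let $f_-\sim e^{-ikx}$ be
its mirror image. Then $L_\pm f_\pm=k^2f_\pm$, and the pairs
$\Psi_\pm=(f_\pm,\chi_\pm)$ with
$$
\chi_+=-\int_x^\infty\e f_+\,dy,\qquad \chi_-=\int_{-\infty}^x\e f_-\,dy
$$
solve (\ref{sys}). They are analytic for $\operatorname{Im}k>0$ and smooth up
to the real axis. Integration by parts gives, as $k\to\infty$ in the closed
half-plane,
\begin{equation}\label{largek}
e^{\mp ikx}f_\pm=1+O(k^{-1}),\qquad
e^{\mp ikx}\chi_\pm=\pm\frac{\e(x)}{ik}+O(k^{-2}).
\end{equation}
These relations can be differentiated in $x$.

For real $k$, every derivative of $\Psi_\pm$ in $x$ and $k$ is bounded by a
polynomial in $|x|$ and $|k|$. For $\pm x\ge0$ this follows from the integral
representation. On the other half-line, write (\ref{sys}) as a Volterra
equation starting from $0$. Then use $|k^{-1}\sin k(x-y)|\le|x|$ and apply
Gronwall's inequality to $|\psi|/(1+|x|)+|\chi|$. The $k$-derivatives satisfy
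the same equation with polynomially bounded free terms.

For two solutions with even $\psi$ and odd $\chi$, the bracket
$$
\{\Psi_1,\Psi_2\}=\psi_1\psi_2'-\psi_1'\psi_2+\chi_1\chi_2
$$
is antisymmetric, and by (\ref{sys}) it does not depend on $x$. Put
\begin{equation}\label{wnu}
w(k)=\{\Psi_-,\Psi_+\}=2ik+O(1),\qquad \nu=f_-\chi_+-f_+\chi_- .
\end{equation}
We have $\nu'=f_-'\chi_+-f_+'\chi_-$, and hence
\begin{align*}
\nu''&=(u-k^2)\nu-\e\,(2\chi_-\chi_++f_-f_+'-f_-'f_+)
=(u-k^2)\nu-\e\,(w+\chi_-\chi_+),\\
(\chi_-\chi_+)'&=\e\nu .
\end{align*}
So \emph{the pair $(\nu,\;w+\chi_-\chi_+)$ is an exact solution of
(\ref{sys}), analytic in the upper half-plane.} It takes the place of the
middle Jost column of \cite{KZ}. By (\ref{largek}),
\begin{equation}\label{nuas}
\frac{2ik\,\nu}{w}=\frac{2\e(x)}{ik}+O(k^{-2}).
\end{equation}

\section{Inverse Scattering Method for an arbitrary Grassmann algebra}

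We first define the scattering data and find the conditions they satisfy. We
then recover the potentials and show that these conditions are sufficient.
Time evolution and solitons are treated last.

\subsection{Direct problem}\label{direct}

\paragraph{Continuous spectrum.} For real $k$ put
\begin{equation}\label{sg}
s(k)=\{\Psi_+(-k),\Psi_-(k)\},\qquad \gamma(k)=\int\e(x)f_-(x,k)\,dx .
\end{equation}
Then $s(-k)=\overline{s(k)}$ and $\gamma(-k)=\overline{\gamma(k)}$.

Both functions are Schwartz. Indeed, the integral representations show that
all derivatives of $e^{2ikx}s(k)$ in $x$ and $k$ are $O(1+|k|)$ at $x=0$,
while each $x$-derivative multiplies this function by $2ik$. For $\gamma$,
(\ref{transp}) gives $k^{2m}\gamma=\int(L_+^m\e)f_-\,dx$ with
$L_+^m\e\in\Sw$, and the polynomial bounds on $f_-$ apply.

The solution in $\Sw_+$ of $(-\partial^2-k^2)\eta=\omega$ is
$$
\eta(x,k)=\eta(x,-k)=-\int_0^\infty\frac{\sin kz}{k}\,\omega(x+z)\,dz .
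$$
By (\ref{free}), for $k\ne0$ the functions $W^{-1}f_--\eta\gamma$ and
$W^{-1}\nu-\eta w$ are combinations of $e^{\pm ikx}$. Their coefficients are
found by letting $x\to+\infty$ in (\ref{wnu}) and (\ref{sg}):
\begin{align}
2ik\,f_-&=W\big(w\,e^{-ikx}+s\,e^{ikx}+2ik\,\eta\gamma\big),\label{rel1}\\
\nu&=w\,W\eta-f_+\gamma .\label{rel2}
\end{align}
By continuity these identities also hold at $k=0$. The bracket
$\{\Psi_-(k),\Psi_-(-k)\}$ equals $2ik$ at $-\infty$. Evaluating it at
$+\infty$ gives the first of the relations
\begin{equation}\label{unit}
w(k)w(-k)=D(k):=4k^2+s(k)s(-k)+2ik\,\gamma(k)\gamma(-k),\qquad w(0)=-s(0).
\end{equation}
It corresponds to the ${\rm Osp}(1|2)$ constraints on the transfer matrix in
\cite{KZ}. The second relation is the antisymmetry of the bracket.

\paragraph{Discrete spectrum.} The body of $w$ is the classical Wronskian for
$u^\circ$. Its zeros in the upper half-plane are simple. By \ref{grass}(b)
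they lift to unique zeros $i\kappa_j$ of $w$, where $\kappa_j$ are real even
elements and $\kappa_1^\circ>\dots>\kappa_N^\circ>0$.

Let $k=i\kappa_j$. We claim that $f_\pm\in\Sw$. The function
$$
p=\frac1{2\kappa_j}\Big(\int_0^xe^{-\kappa_j(x-y)}\omega\,dy
+\int_x^\infty e^{\kappa_j(x-y)}\omega\,dy\Big)\in\Sw_+
$$
satisfies $(-\partial^2+\kappa_j^2)p=\omega$. So
$\Psi_0=(Wp,\,1-\int_x^\infty\e\,Wp\,dy)$ solves (\ref{sys}). Choose a solution
$\Psi_1$, with even $\psi$ and odd $\chi$, for which $\{\Psi_1,\Psi_+\}$ is
invertible. The bodies of $\Psi_1,\Psi_+,\Psi_0$ are linearly independent.
Hence
$$
\Psi_-=\Psi_1a+\Psi_+b+\Psi_0\xi
$$
with even $a,b$ and odd $\xi$. Letting $x\to+\infty$ shows that
$\{\Psi_0\xi,\Psi_+\}=0$. Thus $w(i\kappa_j)=0$ forces $a=0$, and
$f_-\in\Sw$. The mirror argument gives $f_+\in\Sw$.

Differentiating (\ref{sys}) in $k$, we get
$$
\partial_x\{\partial_k\Psi_-,\Psi_+\}=2kf_-f_+
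=-\partial_x\{\Psi_-,\partial_k\Psi_+\}.
$$
At $k=i\kappa_j$ the first bracket vanishes at $-\infty$ and the second at
$+\infty$. Therefore
\begin{equation}\label{wprime}
w'(i\kappa_j)=2i\kappa_ja_j,\qquad
a_j=\int f_-(x,i\kappa_j)f_+(x,i\kappa_j)\,dx ,
\end{equation}
and $a_j$ is invertible. We define
\begin{equation}\label{norming}
\begin{gathered}
f_j=f_+(x,i\kappa_j),\qquad g_j=a_j^{-1}f_-(x,i\kappa_j),\\
c_j=\int g_j^2\,dx,\qquad \beta_j=\int\e g_j\,dx,\qquad
\alpha_j=\beta_j/\sqrt{c_j}.
\end{gathered}
\end{equation}
By (\ref{free}), $\nu(x,i\kappa_j)$ is a constant multiple of $f_j$. Its
behaviour at $+\infty$ gives
\begin{equation}\label{nuj}
\nu(x,i\kappa_j)=-a_jf_j\beta_j .
\end{equation}

\paragraph{The function $w$.} If $s^\circ(0)\ne0$, then $w$ is invertible on
the real axis, and we put $\kappa_0=-1$. If $s^\circ(0)=0$ (the resonant
case), then $|w^\circ|^2\ge4k^2$ shows that $w^\circ$ has a simple zero at $0$.
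We then let $i\kappa_0$ be the nilpotent zero of $w$. In both cases
\begin{equation}\label{wform}
w(k)=2i(k-i\kappa_0)\,E(k)\prod_{j=1}^N\frac{k-i\kappa_j}{k+i\kappa_j},
\end{equation}
where $E$ is invertible in the closed half-plane and $E=1+O(k^{-1})$. By
(\ref{unit}) and the Cauchy formula,
\begin{equation}\label{E}
E(k)=\exp\Big(\frac1{2\pi i}\int\log\frac{D(z)}{4(z^2+\kappa_0^2)}\,
\frac{dz}{z-k}\Big),\qquad s(0)=-2(-1)^N\kappa_0E(0).
\end{equation}
Since $D(z)=D(-z)$, we have $E^\circ(0)>0$, and so $(-1)^Ns^\circ(0)\ge0$.

In the resonant case $\kappa_0$ is not an independent datum. Write
$D(k)=\tilde D(k^2)$ with $\tilde D$ smooth. Its body has a simple zero at $0$,
and $-\kappa_0^2$ is its unique nilpotent zero. This determines $E$, and the
second relation in (\ref{E}) then determines $\kappa_0$.

To summarize, the \emph{scattering data}
$$
\mathbf s=\{s(k),\ \gamma(k);\ \kappa_j,\ c_j,\ \alpha_j,\ 1\le j\le N\}
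$$
have the following properties.
\begin{enumerate}
\item[(i)] $s$ and $\gamma$ are Schwartz functions with values in the even and
the odd part of $\Lambda\otimes\mathbf C$, and
$s(-k)=\overline{s(k)}$, $\gamma(-k)=\overline{\gamma(k)}$.
\item[(ii)] $\kappa_j,c_j\in\Lambda$ are even, and $\alpha_j\in\Lambda$ are odd.
\item[(iii)] $\kappa_1^\circ>\dots>\kappa_N^\circ>0$, \ $c_j^\circ>0$, \
$(-1)^Ns^\circ(0)\ge0$.
\end{enumerate}
We call any collection with these properties \emph{admissible}.

For admissible data, the recipe above defines $\kappa_0$, $E$ and $w$, and
(\ref{unit}) holds. In the resonant case the recipe is consistent, because the
nilpotent zero $-\mu$ of $\tilde D$ satisfies $4\mu E(0)^2=D(0)=s(0)^2$. In
the other case $w(0)=-s(0)$ follows from the sign condition in (iii).

\subsection{Inverse problem}

On the real axis we understand $1/w$ as the distribution $1/w(k+i0)$. This
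matters only in the resonant case, where it contains the finite sum
$\sum_m(i\kappa_0)^m(k+i0)^{-m-1}$. For example, if $\e=0$ and
$u=\Theta_1\Theta_2\,v(x)$ with $\int v\,dx\ne0$, then $s/w$ has a pole at $0$.
With this convention, contours can be closed in the upper half-plane with no
contribution from $k=0$. Put $r=s/w$, $\rho=2ik\gamma/w$ and
\begin{equation}\label{fourier}
R(x)=\frac1{2\pi}\int re^{ikx}dk,\quad
\omega_c(x)=\frac1{2\pi}\int\rho\,e^{ikx}dk,\quad
\sigma_j(x)=\frac1{2\pi}\int\frac{\rho\,e^{ikx}}{k^2+\kappa_j^2}\,dk .
\end{equation}
Each of these is a finite sum of integrals
$\int\phi(k)(k+i0)^{-m}e^{ikx}dk$ with $\phi\in\Sw$. The transform of
$(k+i0)^{-m}$ is supported in $x\le0$. Hence the functions (\ref{fourier}) are
tempered and belong to $\Sw_+$.

\paragraph{The odd potential.} By (\ref{rel2}),
$2ik\nu/w=2ik\,W\eta-f_+\rho$. Integrate this over $[-k_0,k_0]$ and let
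$k_0\to\infty$. The term with $\eta$ drops out by symmetry. On the left we
close the contour. By (\ref{nuas}) the arc contributes $-2\pi\e$. By
(\ref{wprime}) and (\ref{nuj}) the residue at $i\kappa_j$ is $-if_j\beta_j$.
Thus $\e=\frac1{2\pi}\int f_+\rho\,dk+\sum_jf_j\beta_j$, that is,
\begin{equation}\label{omega}
\omega(x)=\omega_c(x)+\sum_j\beta_je^{-\kappa_jx}.
\end{equation}

\paragraph{The bound states.} By (\ref{free}),
$(-\partial^2+\kappa_j^2)W^{-1}g_j=\omega\beta_j$. The $j$-th exponential in
(\ref{omega}) disappears from the right side, since $\beta_j^2=0$. So for some
constant $c$,
\begin{equation}\label{gj}
W^{-1}g_j=c\,e^{-\kappa_jx}+p_j\beta_j,\qquad
p_j=\sigma_j+\sum_{l\ne j}\frac{\beta_l\,e^{-\kappa_lx}}{\kappa_j^2-\kappa_l^2}.
\end{equation}
Let $\tilde p_j$ be obtained from $p_j$ by squaring the denominators
$k^2+\kappa_j^2$ and $\kappa_j^2-\kappa_l^2$. Then
$Wp_j=(L_++\kappa_j^2)W\tilde p_j$. The function $W\tilde p_j$ is tempered on
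the whole line, by the bounds on $f_+$ and because $f_l\in\Sw$. Since
$(L_-+\kappa_j^2)g_j=0$, (\ref{transp}) gives $\int g_j\,Wp_j\,dx=0$. Now apply
$W$ to (\ref{gj}), multiply by $g_j$ and integrate. As $\int g_jf_j\,dx=1$, we
get $c=c_j$.

\paragraph{The integral equation.} By (\ref{rel1}),
$$
2ik\,f_-/w=f_+(x,-k)+W(re^{ikx}+\eta\rho).
$$
Subtract $e^{-ikx}$ and apply $\frac1{2\pi}\int dk\,e^{iky}$ with $y>x$. By
(\ref{largek}), Jordan's lemma and (\ref{wprime}), the left side gives
$-\sum_jg_j(x)e^{-\kappa_jy}$. The first term on the right gives $K(x,y)$.
Therefore
\begin{equation}\label{GLM}
K(x,y)+F(x,y)+\int_x^\infty K(x,z)F(z,y)\,dz=0,\qquad y\ge x,
\end{equation}
where
$$
F(x,y)=R(x+y)+\frac1{2\pi}\int\eta(x,k)\rho(k)e^{iky}dk
+\sum_j(W^{-1}g_j)(x)\,e^{-\kappa_jy}.
$$

It remains to express $F$ through the data. By (\ref{omega}),
$$
\eta=-\int_0^\infty\frac{\sin kz}{k}\,\omega_c(x+z)\,dz
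-\sum_j\frac{\beta_je^{-\kappa_jx}}{k^2+\kappa_j^2}.
$$
The last sum contributes $\sum_j\sigma_j(y)\beta_je^{-\kappa_jx}$ to $F$.
Inserting (\ref{gj}) and using $\alpha_j^2=0$, we arrive at
\begin{equation}\label{F}
F(x,y)=F_c(x,y)+\sum_{j,l}Y_j(x)\,(\delta_{jl}-A_{jl})\,Y_l(y),
\end{equation}
with
\begin{gather*}
F_c(x,y)=R(x+y)-\frac12\int_0^\infty dz\;\omega_c(x+z)
\int_{y-z}^{y+z}\omega_c(y')\,dy',\\
Y_j(x)=\sqrt{c_j}\,e^{-\kappa_jx}+\sigma_j(x)\alpha_j,\qquad
A_{jl}=\frac{\alpha_j\alpha_l}{\kappa_j^2-\kappa_l^2}\ \ (j\ne l),\qquad
A_{jj}=0 .
\end{gather*}
The matrix $A$ is symmetric, and
\begin{equation}\label{A}
A_{jl}\alpha_l=0,\qquad A_{jl}A_{lm}=0\quad\text{(no summation)},\qquad
(1-A)^{-1}=1+A .
\end{equation}

The kernel $F_c$ is symmetric too. Its double integral is that of
$\omega_c(x')\omega_c(y')$ over $x'+y'>x+y$, $x'-y'>x-y$. Exchanging $x$ and
$y$ changes this domain by a half-strip $|x'-y'|<|x-y|$, on which the
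antisymmetric integrand has integral zero. On a quadrant $x,y\ge x_0$, the
formula shows that $F_c$ and its derivatives decrease rapidly in the part
$x\ge y$. By symmetry they do so on the whole quadrant.

Let $F_x$ be the operator with kernel $F$ on $L^2(x,\infty)$. The body of
$1+F_x$ is the classical Marchenko operator of $u^\circ$, which is invertible.
By \ref{grass}(a), so is $1+F_x$. Termwise differentiation of the Fredholm
series, whose terms are even and so commute, gives
$\partial_x\log\det(1+F_x)=K(x,x)$. Together with (\ref{goursat}) and
$\e=W\omega$, this proves the following.

\begin{theorem}\label{T1}
For every $n$ and all Schwartz potentials $u,\e$, equation (\ref{GLM}) with the
kernel (\ref{F}) has a unique solution in $L^2(x,\infty)\otimes\Lambda$ for each
$x$. With $\omega$ given by (\ref{omega}),
\begin{equation}\label{rec}
\begin{aligned}
u(x)&=-2\frac{d}{dx}K(x,x)=-2\,\partial_x^2\log\det(1+F_x),\\
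\e(x)&=\omega(x)+\int_x^\infty K(x,y)\,\omega(y)\,dy .
\end{aligned}
\end{equation}
In particular, the scattering data determine the potentials.
\end{theorem}

\subsection{Characterization of the scattering data}

Let $\mathbf s$ be admissible. By \ref{classical}, its body is the set of
scattering data of a real potential $q\in\Sw$. We show that the odd and the
even linearizations of the scattering map at $(q,0)$ are onto, and then
construct $u,\e$ degree by degree. In the two linear steps, $W$, $K$, $f_\pm$,
$w$, $s$ refer to $q$. We write
$$
S(k)=\begin{pmatrix}r&T\\T&r_-\end{pmatrix}
=\frac1{w(k)}\begin{pmatrix}s(k)&2ik\\2ik&s(-k)\end{pmatrix},\qquad
\mathbf f=\begin{pmatrix}f_+\\-f_-\end{pmatrix}.
$$
This matrix is smooth on the real axis. Relation (\ref{unit}), and
(\ref{rel1}) with its mirror image, become
\begin{equation}\label{S}
S(k)S(-k)=1,\qquad S(k)\mathbf f(k)=-\mathbf f(-k).
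\end{equation}

\paragraph{Odd step.} Let $\gamma\in\Sw$ be complex valued with
$\gamma(-k)=\overline{\gamma(k)}$, and let $\beta_j\in\mathbf R$. Define
$\omega$ by (\ref{omega}) and put
$$
e=W\omega=\frac1{2\pi}\int Tf_+\gamma\,dk+\sum_j\beta_jf_j\in\Sw_+ .
$$
Since $Tf_+=f_-(-k)+r_-f_-(k)$, we also have $e\in\Sw_-$. So $e$ is a real
Schwartz function.

Now apply (\ref{omega}) to the potentials $(q,\Theta_1e)$. The splitting of
$\omega$ into a tempered function and exponentials is unique. Hence the odd
data of $(q,\Theta_1e)$ are $\Theta_1\gamma$ and $\Theta_1\beta_j$.

\paragraph{Even step.} Let $\tau=\Theta_1\Theta_2$, and consider admissible data
$$
s+\tau\,\delta s,\qquad \kappa_j+\tau\,\delta\kappa_j,\qquad
c_j+\tau\,\delta c_j
$$
over $\Lambda(2)$, with zero odd part. We seek a real $v\in\Sw$ such that these
are the data of $(q+\tau v,0)$. For any quantity built from the data,
$\delta$ denotes its coefficient at $\tau$. Here $F=\Omega(x+y)$, and
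$$
\delta\Omega(x)=\delta R(x)
+\sum_j(\delta c_j-c_j\,\delta\kappa_j\,x)e^{-\kappa_jx}.
$$
Apply $W$ to $\delta\Omega(x+y)$ in both variables and put $y=x$. The result is
\begin{equation}\label{P}
P(x)=\frac1{2\pi}\int\delta r\,f_+^2\,dk
+\sum_j\Big(\delta c_jf_j^2
+2ic_j\,\delta\kappa_j\,f_j\,\partial_kf_+(x,i\kappa_j)\Big).
\end{equation}
It is a real function in $\Sw_+$. We take $v=2P'$.

First we show that $v\in\Sw_-$. Consider
$$
Z=\mathbf f^{\,t}\,\delta S\,\mathbf f
=\delta r\,f_+^2-2\,\delta T\,f_+f_-+\delta r_-f_-^2 .
$$
The first identity in (\ref{S}) holds for the perturbed data as well, so
$S(k)\,\delta S(-k)\,S(k)=-\delta S(k)$. The second then gives $Z(-k)=-Z(k)$
for $k\ne0$. It also gives
$$
wZ=\delta s(k)f_+^2+\delta s(-k)f_-^2+\delta w\,(|f_+|^2+|f_-|^2).
$$
This vanishes at $k=0$, because $\delta w(0)=-\delta s(0)$. Thus $Z$ is smooth
even in the resonant case, and $\int_{-k_0}^{k_0}Z\,dk=0$.

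In the term with $\delta T$ we close the contour. By (\ref{wform}) and
(\ref{E}), $k\,\delta T$ has a limit at infinity, and $f_+f_-\to1$. So the arc
contributes a constant $C$ independent of $x$:
$$
\frac1{2\pi}\int\delta r\,f_+^2\,dk
=C-\frac1{2\pi}\int\delta r_-f_-^2\,dk
+2i\sum_j\operatorname*{res}_{k=i\kappa_j}(\delta T\,f_+f_-).
$$
By (\ref{wprime}), the leading part of $\delta T$ at $i\kappa_j$ is
$-\delta\kappa_j\,a_j^{-1}(k-i\kappa_j)^{-2}$. Also
$a_j^{-1}f_-(x,i\kappa_j)=c_jf_j$. Hence the terms containing
$\partial_kf_+$ cancel in (\ref{P}). What remains of $P-C$ is a combination of
$\int\delta r_-f_-^2\,dk$, $f_j^2$ and $f_j\,\partial_kf_-(x,i\kappa_j)$. All
these belong to $\Sw_-$, so $v\in\Sw$.

Next we identify the data of $(q+\tau v,0)$. Denote their increments by
$\delta_1$, and the corresponding function (\ref{P}) by $P_1$. The coefficient
at $\tau$ in (\ref{GLM}) is
$$
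\delta_1K(x,y)+\int_x^\infty\delta_1K(x,z)\,\Omega(z+y)\,dz
=-\big(W\delta_1\Omega(\cdot+y)\big)(x).
$$
Take this at $y=x$ and add its integral against $K(x,y)\,dy$. By (\ref{GLM})
for $q$, the result is $\delta_1K(x,x)=-P_1(x)$. But
$\delta_1K(x,x)=\frac12\int_x^\infty v\,dy=-P(x)$, so $P_1=P$. The map
$\delta\Omega(2x)\mapsto P(x)$ is the identity plus a Volterra operator with
kernel in $\mathcal K$. Hence $\delta_1\Omega=\delta\Omega$.

By linearity, it remains to show that $\delta\Omega=0$ forces all increments to
vanish. Separating the tempered part from the exponentials gives $\delta r=0$
and $\delta c_j=\delta\kappa_j=0$. The function $k\,\delta w/w$ is then bounded
and analytic in the upper half-plane, and continuous up to the axis. There it
is symmetric in $k$, because $T(k)T(-k)=1-r(k)r(-k)$. By Liouville's theorem it
is a constant. If $w(0)\ne0$, this constant is clearly zero. If $w(0)=0$, then
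$T(0)\ne0$ and $|r(0)|<1$. In that case $\delta s=r\,\delta w$ and
$\delta s(0)=-\delta w(0)$ give $\delta w(0)=0$, so the constant is again zero.
Thus $\delta w=0$ and $\delta s=0$.

\paragraph{Induction.} Let $J$ be the ideal of nilpotent elements. Suppose that
$u^\circ=q$ and that the data of $(u,\e)$ agree with $\mathbf s$ modulo $J^m$.
For $m=1$ this holds for $(q,0)$.

Adjoin to $\Lambda$ an element $\tau$ of the parity of $m$, with $\tau^2=0$.
Add $\tau v$, with real $v\in\Sw$, to the potential of that parity. The data
change by some $\tau\mathbf d$. Each step in the definition of the data has a
unique result, so it commutes with homomorphisms of the coefficient algebra.
Setting $J=0$ shows that the body $\mathbf d^\circ$ is the value at $v$ of the
linearization at $(q,0)$. Substituting for $\tau$ a monomial $\Theta_I$ of
degree $m$ is also a homomorphism. So adding $\Theta_Iv$ changes the data by
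$\Theta_I\mathbf d^\circ$ modulo $J^{m+1}$.

By the odd or the even step, $v$ can be chosen to remove the discrepancy at
$\Theta_I$. Doing this for all monomials of degree $m$ gives agreement modulo
$J^{m+1}$. Since $J^{n+1}=0$, the process ends. With Theorem \ref{T1} we obtain
the main result.

\begin{theorem}\label{T2}
For every $n$, the map $(u,\e)\mapsto\mathbf s$ is a bijection from the set of
all Schwartz potentials over $\Lambda(n)$ onto the set of all collections,
with $N\ge0$, which satisfy (i)--(iii). Its inverse is given by Theorem
\ref{T1}.
\end{theorem}

Thus the nilpotent parts of the data are restricted only by parity, reality
and the Schwartz condition.

\subsection{The Cauchy problem}

We use the triangular form of (\ref{skdv}) noted in \cite{KZ}. The body
$q=u^\circ$ solves KdV, which has a unique global solution in
$C^\infty(\mathbf R,\Sw)$ for real Schwartz data \cite{Ta}. Every other
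coefficient solves one of the linear equations
$$
v_t=-v_{xxx}+6(qv)_x+h,\qquad e_t=-4e_{xxx}+6qe_x+3q_xe+h,
$$
where $h\in C^\infty(\mathbf R,\Sw)$ is built from coefficients of lower
degree. The usual energy estimates give a unique global solution lying in all
Sobolev spaces. The terms containing $q$ are then Schwartz functions, and
Duhamel's formula for the Airy equation shows that the solution is Schwartz.
So (\ref{skdv}) has a unique solution in $C^\infty(\mathbf R,\Sw)$. The
constructions above are smooth in $t$, and their bounds are locally uniform in
$t$.

For real $k$, the function $\partial_tf_+-Bf_++4ik^3f_+$ lies in $\Sw_+$. By
(\ref{lax}) it is annihilated by $L_+-k^2$. Applying $W^{-1}$ shows that it is
zero. By reflection and analytic continuation,
$$
\partial_tf_\pm=Bf_\pm\mp4ik^3f_\pm,\qquad \operatorname{Im}k\ge0 .
$$
Letting $x\to+\infty$ in (\ref{rel1}), we get $w_t=0$ and $s_t=8ik^3s$. Hence
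$\kappa_j$ and $a_j$ are constant, and
$\partial_tg_j=Bg_j+4\kappa_j^3g_j$. Since $\e_t=B\e$ and $B$ is
antisymmetric, (\ref{sg}) and (\ref{norming}) give
$$
\gamma_t=4ik^3\gamma,\qquad \partial_tc_j=8\kappa_j^3c_j,\qquad
\partial_t\beta_j=4\kappa_j^3\beta_j .
$$

\begin{theorem}\label{T3}
The bijection of Theorem \ref{T2} carries the flow (\ref{skdv}) to
\begin{equation}\label{evol}
s\to e^{8ik^3t}s,\qquad \gamma\to e^{4ik^3t}\gamma,\qquad
c_j\to e^{8\kappa_j^3t}c_j,
\end{equation}
with constant $\kappa_j$ and $\alpha_j$. For any Schwartz initial data, the
unique Schwartz solution is given for all $t$ by (\ref{GLM}) and (\ref{rec})
with the data (\ref{evol}).
\end{theorem}

\subsection{Solitons and long-time behaviour}

Let $X$ be the operator with kernel $F_c$ on $L^2(x,\infty)$, and suppose that
$U=(1+X)^{-1}$ exists. Let $K_c(x,\cdot)=-UF_c(x,\cdot)$, and let $W_c$ be the
corresponding Volterra operator. Regard $Y$ and $\alpha$ as columns, and put
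$$
\tilde Y=(W_cY)(x)=(UY)(x),\qquad
\tilde M=1+A+\int_x^\infty(UY)\,Y^t\,dy .
$$
By (\ref{A}), $(1+F_x)UY=\tilde M(1-A)Y$. Substitution then shows that the
solution of (\ref{GLM}) is
$K(x,y)=K_c(x,y)-\tilde Y^t\tilde M^{-1}(UY)(y)$. Since
$\omega=\omega_c+Y^t\alpha$ and $A\alpha=0$, we obtain
\begin{equation}\label{split}
\begin{aligned}
K(x,x)&=K_c(x,x)-\tilde Y^t\tilde M^{-1}\tilde Y,\\
\e&=W_c\,\omega_c+\tilde Y^t\tilde M^{-1}
\Big(\alpha-\int_x^\infty(UY)\,\omega_c\,dy\Big).
\end{aligned}
\end{equation}

For $s=\gamma=0$ we have $F_c=0$. So all reflectionless solutions are given by
\begin{equation}\label{Nsol}
u=-2\,\partial_x^2\log\det M,\qquad \e=z^tM^{-1}\alpha,\qquad
M_{jl}=\delta_{jl}+A_{jl}+\frac{z_jz_l}{\kappa_j+\kappa_l},
\end{equation}
where $z_j=\sqrt{c_j(0)}\,e^{-\kappa_jx+4\kappa_j^3t}$. For $N=1$ this is the
soliton of \cite{KZ}. For $N=2$ the determinant differs from the KdV one by
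$-2A_{12}z_1z_2/(\kappa_1+\kappa_2)$. This term is the action of $\e$ on $u$,
and it vanishes when $n=1$; compare the superposition formula of \cite{XL}.

Now take arbitrary data. Fix $V>0$, and let $t\to+\infty$ with $x\ge Vt$. Call
a quantity \emph{negligible} if it is $O(x^{-m})$ for every $m$, together with
its $x$-derivatives, uniformly in this region.

\paragraph{The continuous spectrum is negligible.} The functions
(\ref{fourier}) are sums of integrals
$\int\phi(k)(k+i0)^{-m}e^{ikx+ibk^3t}dk$, with $b=4$ or $8$. Substitute
$k'=k+bk^3t/x$. Since $dk'/dk\ge1$ and $0\le t/x\le1/V$, the integral becomes
$\int\tilde\phi(k')(k'+i0)^{-m}e^{ik'x}dk'$, with $\tilde\phi$ in a bounded
subset of $\Sw$. So $R$, $\omega_c$ and $\sigma_j$ are negligible.

On the whole line, $\omega_c$ and its derivatives are bounded by polynomials in
$|x|$ and $t$. Hence $F_c(y,y')$ and its derivatives are $O((y+y')^{-m})$ for
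$y\ge y'\ge Vt$, and by symmetry for all $y,y'\ge Vt$. Thus $U$ exists for large
$t$. After a shift of $(x,\infty)$ to $(0,\infty)$, both $U-1$ and $K_c$ are
negligible.

The $z_j$ can be exponentially large, so we rescale. Put
$\zeta_j=z_j/(1+z_j)$, $\zeta=\operatorname{diag}(\zeta_j)$,
$G_{jl}=(\kappa_j+\kappa_l)^{-1}$ and
$$
\mathcal M=(1-\zeta)M(1-\zeta)=(1-\zeta)(1+A)(1-\zeta)+\zeta G\zeta .
$$
Each $\zeta_j$ is a bounded function of $\log z_j$ with bounded derivatives,
and the nilpotent part of $\log z_j$ is $O(x)$. So $\zeta$ is polynomially
bounded. The matrix $G^\circ$ is positive definite, so $\mathcal M^\circ$ is
uniformly positive definite for $0\le\zeta_j^\circ\le1$. By \ref{grass}(a),
$\mathcal M^{-1}$ is polynomially bounded.

The quantities $(1-\zeta)(\tilde Y-z)$, $(1-\zeta)(\tilde M-M)(1-\zeta)$ and
$(1-\zeta)\int_x^\infty(UY)\omega_c\,dy$ are negligible. So, up to negligible
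terms, (\ref{split}) reads
\begin{equation}\label{scaled}
K(x,x)=-\sum_l\zeta_ly_l,\qquad \e=\sum_l(1-\zeta_l)y_l\alpha_l,\qquad
\text{where }\ \sum_m\mathcal M_{lm}y_m=\zeta_l .
\end{equation}

\paragraph{Separation of the solitons.} Cut the region into zones by rays lying
between the rays $x=4(\kappa_j^\circ)^2t$. In the $j$-th zone we may put
$\zeta_l=1$ for $l<j$ and $\zeta_l=0$ for $l>j$, with an exponentially small
error. By (\ref{A}), the equations with $l>j$ give
$y_l=-A_{lj}(1-\zeta_j)y_j$. Again by (\ref{A}), these $y_l$ contribute neither
to the $j$-th equation nor to $\e$. The remaining equations do not contain $A$.

Let $G'=(G_{lm})_{l,m<j}$ and $g=(G_{lj})_{l<j}$, and let $\mathbf 1$ be a
column of ones. We eliminate the $y_l$ with $l<j$ by the identities
$$
1-g^tG'^{-1}\mathbf 1=d_j:=\prod_{l<j}\frac{\kappa_j-\kappa_l}{\kappa_j+\kappa_l},
\qquad G_{jj}-g^tG'^{-1}g=\frac{d_j^2}{2\kappa_j}.
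$$
The first follows by comparing zeros and poles in $\kappa_j$, and the second
from the Cauchy determinant. The result is
$$
K(x,x)={\rm const}-\frac{d_j^2z_j^2}{1+d_j^2z_j^2/2\kappa_j},\qquad
\e=\frac{d_jz_j\,\alpha_j}{1+d_j^2z_j^2/2\kappa_j}.
$$
This is a single soliton, which is exponentially small in the other zones. The
sign of $d_j^\circ$ is $(-1)^{j-1}$. We have proved the last statement.

\begin{theorem}\label{T4}
Let $(u,\e)$ be any Schwartz solution of (\ref{skdv}) over $\Lambda(n)$. For
all $V>0$ and $m$, as $t\to+\infty$, uniformly in $x\ge Vt$,
$$
u=-\sum_{j=1}^N\frac{2\kappa_j^2}{\ch^2\theta_j}+O(t^{-m}),\qquad
\e=\sum_{j=1}^N(-1)^{j-1}\sqrt{\frac{\kappa_j}{2}}\,
\frac{\alpha_j}{\ch\theta_j}+O(t^{-m}),
$$
where
$\theta_j=\kappa_j(x-4\kappa_j^2t)
-\frac12\log\big(c_j(0)d_j^2/2\kappa_j\big)$.
\end{theorem}

\section{Appendix}

\subsection{Grassmann algebra}\label{grass}

The real algebra $\Lambda(n)$ has anticommuting generators
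$\Theta_1,\dots,\Theta_n$. They generate an ideal $J$ with $J^{n+1}=0$, and
$z^\circ$ is the class of $z$ in $\Lambda/J=\mathbf R$. Even elements are
central, and odd elements have square zero. Complex conjugation acts on the
coefficients of the monomials only. Smoothness, analyticity and estimates refer
to these coefficients. A function of an even argument $z$ is defined by its
finite Taylor series at $z^\circ$. We use two facts.

(a) A matrix or a bounded operator with invertible body is invertible. The
inverse is a Neumann series with at most $n+1$ terms.

(b) Let $\phi$ be a smooth or analytic function with even values, and let
$\phi^\circ$ have a simple zero at $z_0$. Then $\phi$ has exactly one even zero
$z$ with body $z_0$. Indeed, the map $z\mapsto z-\phi(z)/(\phi^\circ)'(z_0)$
sends elements of $z_0+J$ congruent modulo $J^m$ to elements congruent modulo
$J^{m+1}$. Moreover $\phi(k)=(k-z)\int_0^1\phi'(z+a(k-z))\,da$, and the last
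factor is invertible near $z_0$. So in the analytic case the residue of
$h/\phi$ there is $h(z)/\phi'(z)$.

\subsection{The classical inverse problem}\label{classical}

We use the following results \cite[\S3.5]{Ma}, \cite{Fa,DT}. For real
$q\in\Sw$, the zeros of $w$ in the upper half-plane are simple, purely
imaginary and finite in number. The Marchenko operator with kernel
$R(y+y')+\sum_jc_je^{-\kappa_j(y+y')}$, $c_j=(\int f_j^2dx)^{-1}$, added to the
identity, is invertible on every $L^2(x,\infty)$.

Conversely, take distinct $\kappa_j>0$, numbers $c_j>0$, and $r\in\Sw$ with
$r(-k)=\overline{r(k)}$ and $1-|r|^2\ge Ck^2/(1+k^2)$, $C>0$. Put
$$
a(k)=\prod_j\frac{k-i\kappa_j}{k+i\kappa_j}\,
\exp\Big(-\frac1{2\pi i}\int\frac{\log(1-|r(z)|^2)}{z-k}\,dz\Big).
$$
Assume that $ka(k)$ is continuous in the closed half-plane, that
$ka(k)(1+r(k))\to0$ as $k\to0$, and that $r_-=-r(-k)a(-k)/a(k)$ belongs to
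$\Sw$. Then $r,\kappa_j,c_j$ are the data of a unique real potential, and
$w=2ika$. The right and left Marchenko equations show that this potential is
Schwartz.

For numerical admissible data, define $w$ by (\ref{wform}) and put $r=s/w$.
Then $1-|r|^2=4k^2/(4k^2+|s|^2)$, $a=w/2ik$, $r_-=s(-k)/w$ and $w(0)+s(0)=0$.
So all the hypotheses hold.

\subsection{Notation}

$\Sw$ is the Schwartz space. $\Sw_\pm$ consists of the smooth functions on the
line which decrease rapidly, with all derivatives, as $x\to\pm\infty$. A smooth
function is \emph{tempered} if each of its derivatives is polynomially bounded.
$\mathcal K$ consists of the smooth kernels on $y\ge x$ whose derivatives are
all $O((1+|y|)^{-m})$ on $y\ge x\ge x_0$, for all $m$ and $x_0$. Integrals
without limits are over the real line.

\begin{thebibliography}{99}
\bibitem{Ku} B.~A.~Kupershmidt, A super Korteweg--de Vries equation: an
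integrable system, Phys. Lett. A {\bf 102} (1984), 213--215.
\bibitem{KZ} P.~P.~Kulish, A.~M.~Zeitlin, Group-theoretical structure and
inverse scattering method for super-KdV equation, Zap. Nauchn. Sem. POMI
{\bf 291} (2002), 185--205; J. Math. Sci. {\bf 125} (2005), 203--214;
hep-th/0312158.
\bibitem{XL} L.-L.~Xue, Q.~P.~Liu, B\"acklund--Darboux transformations and
discretizations of super KdV equation, SIGMA {\bf 10} (2014), 045.
\bibitem{XWL} L.~Xue, S.~Wang, Q.~P.~Liu, B\"acklund--Darboux transformations
for super KdV type equations, SIGMA {\bf 21} (2025), 050.
\bibitem{Fa} L.~D.~Faddeev, Properties of the $S$-matrix of the one-dimensional
Schr\"odinger equation, Trudy Mat. Inst. Steklov {\bf 73} (1964), 314--336.
\bibitem{Ma} V.~A.~Marchenko, Sturm--Liouville Operators and Applications,
Birkh\"auser, 1986.
\bibitem{DT} P.~Deift, E.~Trubowitz, Inverse scattering on the line, Comm. Pure
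Appl. Math. {\bf 32} (1979), 121--251.
\bibitem{KT} T.~Kappeler, E.~Trubowitz, Properties of the scattering map,
Comment. Math. Helv. {\bf 61} (1986), 442--480; II, {\bf 63} (1988), 150--167.
\bibitem{Sa} R.~L.~Sachs, Completeness of derivatives of squared Schr\"odinger
eigenfunctions and explicit solutions of the linearized KdV equation, SIAM J.
Math. Anal. {\bf 14} (1983), 674--683.
\bibitem{Ka} D.~J.~Kaup, On the inverse scattering problem for cubic eigenvalue
problems of the class $\psi_{xxx}+6Q\psi_x+6R\psi=\lambda\psi$, Stud. Appl.
Math. {\bf 62} (1980), 189--216.
\bibitem{ZS} V.~E.~Zakharov, A.~B.~Shabat, A scheme for integrating the
nonlinear equations of mathematical physics by the method of the inverse
scattering problem. I, Funct. Anal. Appl. {\bf 8} (1974), 226--235.
\bibitem{Dy} F.~J.~Dyson, Fredholm determinants and inverse scattering
problems, Comm. Math. Phys. {\bf 47} (1976), 171--183.
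\bibitem{ES} W.~Eckhaus, P.~Schuur, The emergence of solitons of the
Korteweg--de Vries equation from arbitrary initial conditions, Math. Methods
Appl. Sci. {\bf 5} (1983), 97--116.
\bibitem{Ta} S.~Tanaka, Korteweg--de Vries equation: construction of solutions
in terms of scattering data, Osaka J. Math. {\bf 11} (1974), 49--59.
\end{thebibliography}

\end{document}
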